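\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}

\newcommand{\tab}[1]{\begin{matrix}#1\end{matrix}}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\lc}{\mathsf c}
\newcommand{\ld}{\mathsf d}

\title[Mixed insertion and switching]{Skew mixed insertion and the switching on arbitrary tableau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Azenhas proved that the Benkart--Sottile--Stroomer switch of a ballot tableau pair of normal shape can be built one row at a time by Sagan--Stanley internal insertion. We remove both hypotheses. For every pair of semistandard skew tableaux, the switch of the first $i$ rows is obtained from the switch of the first $i-1$ rows by an explicit sequence of deletions and insertions. We then determine exactly the inner tableaux for which the deletions can be replaced by appending a row, as in the ballot case: their columns must remain strictly increasing when their rows are right justified. A recursion by columns is also proved for the switching of standard shifted skew tableaux.
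\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We show that the switching involution $\rho$ of Benkart, Sottile and Stroomer \cite{BSS} can be computed row by row, through insertion and deletion, on an arbitrary pair of semistandard skew tableaux. Our tool is a skew version of Haiman's mixed insertion \cite{H1}, in which the letters of one tableau are bumped by rows and those of the other by columns.

On ballot pairs of normal shape, $\rho$ is a Littlewood--Richardson commuter, that is, a bijective proof of $c^\lambda_{\mu,\nu}=c^\lambda_{\nu,\mu}$. Pak and Vallejo \cite{PV} conjectured that several such commuters are the same map. Danilov and Koshevoy \cite{DK} identified switching with the Henriques--Kamnitzer commuter \cite{HK}. The commuter $\rho_3$ of \cite{PV}, which deletes rows one at a time and is studied in \cite{AKT}, was identified with switching by Azenhas \cite{Az} through the following recursion.

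For a tableau or a tableau pair $W$, write $W^{[i]}$ for its first $i$ rows and $W_i$ for the word in its $i$th row. Let $X=Y_\mu\cup T$, where $Y_\mu$ is the Yamanouchi tableau of shape $\mu$ and $T$ is ballot. The Main Theorem of \cite{Az} says that
\begin{equation}\label{eq:az}
\rho(X^{[i]})=\bar\chi_i^{\,\mu_i}\,\bar\phi_{T_i}\,\rho(X^{[i-1]}),
\end{equation}
with pairwise disjoint bumping routes ending in row $i$. Here $\bar\phi_k$ adds a letter $k$ to row $k$ of the inner tableau and makes room for it by an internal row insertion \cite{SS} in the outer tableau. The operator $\bar\phi_{T_i}$ is the product of the $\bar\phi_k$ over the letters of $T_i$, and $\bar\chi_i$ appends a letter $i$ to row $i$ of the outer tableau. (The factors $\bar\phi_i$ are written $\bar\omega_i$ in \cite{Az}.)

Neither hypothesis can simply be dropped from \eqref{eq:az}. With $\la<\lb<\lc$, and a dot for a blank cell, one has
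\begin{equation}\label{eq:small}
\tab{\la&\lc\\ \lb&1}\ \overset{\rho}{\longmapsto}\ \tab{1&\la\\ \lb&\lc}
\qquad\text{and}\qquad
\tab{\cdot&\la\\ \la&1}\ \overset{\rho}{\longmapsto}\ \tab{\cdot&1\\ \la&\la}\ .
\end{equation}
The first pair has normal shape but is not ballot, and the second is ballot but skew. Inserting the letter $1$ into the first column of the top row, and then appending $\lb$ or $\la$ to the second row, gives
$\begin{smallmatrix}1&\lc\\ \la&\lb\end{smallmatrix}$ and $\begin{smallmatrix}\cdot&\la\\ 1&\la\end{smallmatrix}$. These are not even tableaux.

\subsection{Mixed insertion and our results}
Let $X=S\cup T$, where $S$ and $T$ are any semistandard tableaux of shapes $\mu/\kappa$ and $\lambda/\mu$. We call the letters of $S$ \emph{row letters} and those of $T$ \emph{column letters}, before and after switching. In a mixed insertion, a displaced row letter goes to the next row and a displaced column letter goes to the next column. The process may start with a row letter $x$ in the first row, with a column letter $y$ in the first column, or by making a cell $c$ blank. This gives operators $R_x$, $C_y$ and $I_c$ (Definition \ref{def:ops}). For a word $v=y_1\cdots y_k$, put $C_v=C_{y_1}\cdots C_{y_k}$, the rightmost factor acting first.

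Each operator adds one cell to the outer shape. Conversely, each corner of the outer shape comes from a unique operator, and undoing that operator is called \emph{deleting} the corner (Lemma \ref{lem:del}). We write $S_i\ast W$ for the result of attaching the $i$th row of $S$ under $W$, in its original position and with its $\kappa_i$ blank cells.

\begin{thm}[Main Theorem]\label{th:main}
Let $X=S\cup T$ be any pair of semistandard tableaux of shapes $\mu/\kappa$ and $\lambda/\mu$, and let $i\ge1$. Then $S_i\ast\rho(X^{[i-1]})$ is a tableau pair. Delete from it the cells $(i,\mu_i),\dots,(i,1)$, in this order. Let $D_i$ be the remaining pair and $\Theta_i$ the product of the operators undone, so that $S_i\ast\rho(X^{[i-1]})=\Theta_iD_i$. Then

$(a)$ the switch of the first $i$ rows is
\begin{equation}\label{eq:main}
\rho(X^{[i]})=\Theta_i\,C_{T_i}\,D_i ;
\end{equation}

$(b)$ $\Theta_i$ does not depend on $T$, and is found by deleting the same cells from $S^{[i]}$ alone;

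$(c)$ each of the $\lambda_i$ operators in \eqref{eq:main} acts on the outer tableau by one Sagan--Stanley row insertion, and the bumping routes of these row insertions are pairwise disjoint and end in row $i$.
\end{thm}

Thus the row $T_i$ is added by the conjugate $\Theta_iC_{T_i}\Theta_i^{-1}$ of its column insertion. The proof also gives a way of computing any switch by deleting rows, as $\rho_3$ does for ballot pairs of normal shape (Corollary \ref{cor:prod}).

Formula \eqref{eq:az} has no deletions, and one may ask how far this simpler form extends. Let $\chi_{S_i}$ append the word $S_i$ at the right end of row $i$, and put $J_i=I_{(i,\kappa_i)}\cdots I_{(i,1)}$, which is the identity for normal shapes. The general form of \eqref{eq:az} is the \emph{appending formula}
\begin{equation}\label{eq:append}
\rho(X^{[i]})=\chi_{S_i}\,J_i\,C_{T_i}\,\rho(X^{[i-1]}).
\end{equation}
Its right side is always a well defined filling (Lemma \ref{lem:star}). Let $\ell_x(W)$ be the greatest length of a weakly increasing subword of the reading word of $W$ whose letters are all $\ge x$.

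\begin{thm}\label{th:range}
Let $S$ be a semistandard skew tableau.

$(a)$ For each $i\ge1$ the following are equivalent:
\begin{enumerate}
\item[(i)] \eqref{eq:append} holds for every $T$ extending $S$;
\item[(ii)] \eqref{eq:append} holds for some $T$ extending $S$ with $\lambda_1=\lambda_i$;
\item[(iii)] $\ell_x(S^{[i-1]})<j$ whenever $x$ is the $j$th letter from the right in $S_i$.
\end{enumerate}

$(b)$ Formula \eqref{eq:append} holds for all $i$ and all $T$ if and only if, after the rows of $S$ are right justified, the entries in each column strictly increase downwards, gaps being ignored.
\end{thm}

The tableau $Y_\mu$ satisfies the condition in $(b)$, and \eqref{eq:az} is the case where $S=Y_\mu$ and $T$ is ballot (Corollary \ref{cor:az}). Finally, Theorem \ref{th:shifted} gives analogues of \eqref{eq:main} and \eqref{eq:az} for shifted tableaux. There the entries are assumed distinct and the recursion proceeds by columns.

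\subsection{Haiman's theorem and other earlier work}
For normal shapes, Haiman \cite{H1} proved that mixed insertion is compatible with changing the relative order of the two kinds of letters; see also \cite[Section 2]{Bl} and \cite{RS}. Proposition \ref{prop:comm} is the skew form of that theorem, and the idea is his. We include a direct proof, in the style of Fomin's local rules \cite{Fo}, because we adapt it to shifted shapes. Our contribution is to use this compatibility to relate the switches of successive truncations of a pair, and to find the exact range of \eqref{eq:append}.

Internal row insertion is due to Sagan and Stanley \cite{SS}. Roby, Sottile, Stroomer and West \cite{RSSW} related it to jeu de taquin by complementation and introduced internal column insertion as an operation on pairs. The two insertions drive the dynamics studied in \cite{IMS} and \cite{IMSS}. The proof of \eqref{eq:az} in \cite{Az} rests on the Knuth relations among internal row insertions. We do not need these relations, but they follow from a criterion for the equality of $P$-tableaux that we record on the way (Corollary \ref{cor:P}).

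\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes the notation and lists the properties of switching that we use. Section \ref{sec:ops} introduces the insertion and deletion operators, and Section \ref{sec:comm} shows that they commute with switching. Theorems \ref{th:main} and \ref{th:range} are proved in Sections \ref{sec:main} and \ref{sec:range}. Section \ref{sec:shifted} treats shifted shapes.

\section{Preliminary definitions}\label{sec:prelim}

\subsection{Tableaux and tableau pairs}
Diagrams are drawn in the English convention. A cell $c$ is \emph{addable} to a partition $\gamma$ if $c\notin\gamma$ and $\gamma+c:=\gamma\cup\{c\}$ is a partition. A \emph{corner} of $\gamma$ is a cell whose removal leaves a partition. Two cells are \emph{adjacent} if they share an edge. Two cells addable to the same partition are never adjacent.

A tableau is a semistandard skew tableau together with its inner and outer shapes. The cells of the inner shape are \emph{blank}, and the shape is \emph{normal} if there are none. Passing from $W$ to $W^{[i]}$ truncates both shapes. The reading word $w(W)$ lists the rows from bottom to top, each from left to right. A tableau on the positive integers is \emph{ballot} if every suffix of its reading word has partition content. Row $k$ of $Y_\mu$ consists of $\mu_k$ letters $k$. In the \emph{standard order}, equal entries increase from left to right, and standardization makes them distinct in this way.

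We write $\equiv$ for Knuth equivalence. It is preserved by restriction to an interval of the alphabet, and it preserves the greatest length of a weakly increasing subword \cite[Chapter 3]{Fu}. Hence $\ell_x$ is constant on Knuth classes.

Fix two disjoint ordered alphabets, of row letters and of column letters. A \emph{tableau pair} $U\cup V$ consists of a tableau on each alphabet, such that the outer shape of $U$ is the inner shape of $V$; we then say that $V$ \emph{extends} $U$. We regard the pair as one tableau by declaring the alphabet of $U$ smaller than the alphabet of $V$. Either alphabet may be the smaller one.

\subsection{The switching map}
We use the following facts from \cite{BSS}.

\begin{enumerate}
\item[(S1)] Switching is an involution $\rho(U\cup V)=V'\cup U'$. It preserves the inner and outer shapes of the pair, commutes with standardization, and satisfies $U'\equiv U$ and $V'\equiv V$.
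\item[(S2)] The tableau $U'$ is obtained from $U$ by reverse jeu de taquin slides into the cells of $V$, in increasing standard order. Each letter of $V$ goes to the cell that its slide vacates. In a reverse slide the hole is exchanged with the larger of its left and upper neighbours, and with the upper one in case of a tie.
\item[(S3)] Equally, $V'$ is obtained from $V$ by forward slides into the cells of $U$, in decreasing standard order. Each letter of $U$ goes to the cell that its slide vacates.
\end{enumerate}

When the entries are distinct, we also allow total orders in which the two alphabets are interleaved. Let $s$ and $t$ be consecutive letters of different kinds. The \emph{elementary switch} of $s$ and $t$ reverses their order, and exchanges their cells if these are adjacent. If one of them is absent from the tableau, only the order changes. A slide is a succession of elementary switches, and so is $\rho$.

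\section{Mixed insertion and deletion operators}\label{sec:ops}

\subsection{The operators on a tableau pair}

\begin{defi}\label{def:ops}
Let $X$ be a tableau pair. A row letter $x$ is \emph{placed} in a row by putting it in the cell of the leftmost entry $>x$. A column letter $y$ is placed in a column by putting it in the cell of the topmost entry $\ge y$. A displaced row letter is placed in the next row, and a displaced column letter in the next column. When there is no entry to displace, the letter takes the first cell of its row or column beyond the outer shape, and the process stops. That cell is the \emph{new cell}.
\begin{itemize}
\item $R_x$ starts by placing the row letter $x$ in the first row.
\item $C_y$ starts by placing the column letter $y$ in the first column.
\item $I_c$ is defined when $c$ is addable to the inner shape. It makes $c$ blank and displaces its entry. If $c$ has no entry, then $c$ joins both shapes and is the new cell.
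\end{itemize}
\end{defi}

On a single tableau of row letters, $R_x$ and $I_c$ are the external and internal row insertions of \cite[Section 2]{SS}. On a single tableau of column letters, $C_y$ and $I_c$ are their column versions \cite[Appendix A.2]{Fu}, \cite{RSSW}. In both cases the result is a tableau, and the operations are reversible: given a tableau and a corner of its outer shape, exactly one insertion, external or internal, applied to exactly one tableau, produces it with that new cell.

The operators commute with standardization, provided that an inserted row letter counts as larger than its equals and an inserted column letter as smaller. Indeed, the rules for ties never change the left to right order of equal letters.

Displaced letters weakly increase along an insertion. An operator therefore acts on a pair $U\cup V$ as follows.

\begin{enumerate}
\item[(M)] If it inserts a letter from the alphabet of $V$, it acts on $V$ alone. Otherwise it acts first on $U$, with some new cell $d$, and then $I_d$ acts on $V$.
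\end{enumerate}

\begin{lem}[Deletion]\label{lem:del}
Let $X$ be a tableau pair and $d$ a corner of its outer shape. There are a unique operator $\theta$ as in Definition \ref{def:ops} and a unique pair $X'$ such that $\theta X'=X$ with new cell $d$.
\end{lem}

\begin{proof}
Write $X=U\cup V$ and undo the insertion in $V$ with new cell $d$. If it was external, we are done by (M). If it was $I_c$, then $c$ is a corner of the outer shape of $U$, and we undo the insertion in $U$ with new cell $c$. Each step is forced.
\end{proof}

\subsection{Bumping routes and the $P$-tableau}
An internal row insertion becomes an ordinary one when the blank cells are suitably filled. Regard the negative integers as row letters smaller than all the others. Let $Z_\gamma$ be the tableau of normal shape $\gamma$ in which each column of height $h$ reads $-h,\dots,-1$ downwards.

\begin{lem}\label{lem:fill}
Let $W$ be a tableau of row letters with inner shape $\gamma$, and let $c=(k,\gamma_k+1)$ be addable to $\gamma$. Then
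\[
R_{-k}(Z_\gamma\cup W)=Z_{\gamma+c}\cup I_cW,\qquad R_x(Z_\gamma\cup W)=Z_\gamma\cup R_xW
\]
for every letter $x$ in the alphabet of $W$. In both cases the bumping route in $W$ is part of the route in $Z_\gamma\cup W$.
\end{lem}

\begin{proof}
The second identity is clear. The first $\gamma_k$ columns of $Z_\gamma$ have height at least $k$, and the next one has height $k-1$. So, in each row $r<k$, the letter $-(k-r+1)$ displaces the entry $-(k-r)$ of column $\gamma_k+1$. Then $-1$ enters row $k$ at $c$, and the insertion continues as $I_c$.
\end{proof}

\begin{lem}\label{lem:routes}
If successive row insertions in a skew tableau, external or internal, have all their new cells in the same row, then their bumping routes are pairwise disjoint.
\end{lem}

\begin{proof}
By Lemma \ref{lem:fill}, we may assume that the shape is normal and the insertions are external. The Row Bumping Lemma \cite[Section 1.1]{Fu} says that, for two successive insertions, either the first route is strictly left of the second, or the second new cell is strictly below the first. The second alternative is excluded here. All the routes meet the same rows, so each is strictly left of all the later ones.
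\end{proof}

In the skew RSK correspondence \cite{SS}, the tableau $P(\pi,W,U)$ is obtained from $W$ by the internal row insertions prescribed by the tableau $U$ and the external ones prescribed by the biword $\pi$. List these insertions in the order performed, writing $-k$ for an internal insertion in row $k$ and $x$ for $R_x$. Call the resulting word $z(\pi,U)$.

\begin{cor}\label{cor:P}
Let $W$ and $W'$ have inner shapes $\gamma$ and $\gamma'$. Then $P(\pi,W,U)=P(\pi',W',U')$ if and only if
\[
w(Z_\gamma\cup W)\,z(\pi,U)\equiv w(Z_{\gamma'}\cup W')\,z(\pi',U').
\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:fill}, the Schensted tableau of the word on the left is $Z_\beta\cup P(\pi,W,U)$, where $\beta$ is the inner shape of $P(\pi,W,U)$. Two words have the same Schensted tableau exactly when they are Knuth equivalent.
\end{proof}

For empty $\pi$, the word $z(\pi,U)$ is the companion word of $U$ in the sense of \cite{Az}, reversed and negated. This operation preserves Knuth equivalence, so the sufficient condition of \cite[Theorem 1(d)]{Az} is a special case.

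\section{Mixed insertion commutes with switching}\label{sec:comm}

Let $X$ have distinct entries, with the two alphabets interleaved in any way, and let $\theta$ be one of $R_x,C_y,I_c$. The displaced letters increase, and the cell in which a letter is placed depends only on the smaller letters. Hence $\theta X$ can be computed by treating the letters one at a time, in increasing order.

When a letter $z$ is reached, let $\gamma$ be the partition formed in $X$ by the blank cells and the letters smaller than $z$. In $\theta X$, the blank cells and the letters smaller than $z$ form either $\gamma$ or $\gamma+c$ for some cell $c$, which we call \emph{pending}. For $I_c$ the cell $c$ is pending at the start. For $R_x$ and $C_y$ no cell is pending until the inserted letter is reached. The rules are the following.
\begin{itemize}
\item The inserted letter goes to the first cell beyond $\gamma$ in the first row or first column, according to its kind. That cell becomes pending.
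\item A letter in the pending cell $c$ goes to the first cell beyond $\gamma+c$ in the next row or next column, according to its kind. That cell becomes pending in place of $c$.
\item Any other letter stays where it is, and the pending cell is unchanged.
\end{itemize}

\begin{prop}[{cf.\ \cite{H1}}]\label{prop:comm}
For every tableau pair $X$ and every operator $\theta$ defined on it, $\rho(\theta X)=\theta\rho(X)$. In particular, $\theta$ has the same new cell on $X$ and on $\rho(X)$.
\end{prop}

\begin{proof}
By standardization we may assume that all the letters, including an inserted one, are distinct. It suffices to prove that $\theta$ commutes with the elementary switch $\sigma$ of a row letter $s$ and a column letter $t$.

The letters smaller than $s$ and $t$ are treated alike in $X$ and $\sigma X$. They leave the same $\gamma$ and the same pending cell $c$, if there is one. We show that the two outcomes of treating $s$ and $t$ are related by $\sigma$. These letters then fill the same two cells in both outcomes, so the next pending cell is the same, and the larger letters are also treated alike.

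If neither $s$ nor $t$ is inserted and neither lies in a pending cell, they do not move. Transposing the diagram while exchanging the two kinds of letters preserves all the rules. So two cases remain.

\smallskip
\textbf{I.} \emph{The letters fill a horizontal domino $c,c'$, and its left cell $c$ is pending.}
Let $e$ be the first cell beyond $\gamma$ in the next row. If $s<t$, then $s$ goes from $c$ to $e$, and $t$ stays in $c'$. If $t<s$, then $t$ goes from $c$ to $c'$ and displaces $s$ to $e$. The final positions agree. The cell $e$ lies in a lower row and an earlier column than $c'$, so the two cells are not adjacent and the outcomes are related by $\sigma$.

\smallskip
\textbf{II.} \emph{The letter $s$ is inserted, or it lies in $c$ and is not adjacent to $t$.}
Put $\gamma^+=\gamma$ in the first situation and $\gamma^+=\gamma+c$ in the second. In both orders $s$ is placed in the same row $r$, and $t$ starts in the same cell $d$, which is addable to $\gamma$.

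Suppose that $d$ is not in row $r$. Then in both orders $t$ stays in $d$, and $s$ goes to the first cell $e$ beyond $\gamma^+$ in row $r$. The cells $d$ and $e$ are both addable to $\gamma^+$, so they are not adjacent.

Suppose that $d$ is in row $r$, and let $d'$ be the cell to its right. If $t<s$, then $t$ stays in $d$ and $s$ goes to $d'$. If $s<t$, then $s$ goes to $d$ and $t$ is placed in the next column. When $r>1$, the cell $c$ is in row $r-1$ and strictly to the right of $d$, so the cell above $d'$ belongs to $\gamma^+$. Thus $t$ goes to $d'$. The outcomes are the two fillings of the domino $d,d'$, and they are related by $\sigma$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We first prove the analogue of \eqref{eq:main} before switching, and then apply Proposition \ref{prop:comm}. Before switching, a column insertion only pushes the last row of $T$ to the right.

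Let $T$ have shape $\lambda/\mu$, where $\lambda$ has at most $i$ rows. For $0\le j\le\mu_i$ and a suffix $v$ of $T_i$, let $T(j,v)$ consist of $T^{[i-1]}$ and an $i$th row made of $j$ blank cells followed by $v$. Thus $T(0,\emptyset)=T^{[i-1]}$ and $T(\mu_i,T_i)=T$.

\begin{lem}\label{lem:push}
Each $T(j,v)$ is a tableau. Moreover,
\begin{align*}
C_y\,T(0,v)&=T(0,yv) &&\text{if $yv$ is a suffix of $T_i$,}\\
I_{(i,j)}\,T(j-1,v)&=T(j,v) &&\text{if $1\le j\le\mu_i$.}
\end{align*}
\end{lem}

\begin{proof}
Let $y'$ be the entry of $T$ in a cell $(i,h)$, and let $h'\le h$. The first $i-1$ cells of column $h'$ belong to $\lambda$. If such a cell $(k,h')$ is not blank, its entry is at most the entry in $(k,h)$, which is less than $y'$.

In the fillings under consideration, every letter of row $i$ is weakly left of its position in $T$. Hence they are tableaux. For the same reason, each letter placed in a column during either insertion passes the first $i-1$ cells and lands in row $i$. There it displaces the next letter of the row, if there is one, since that letter is at least as large.
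\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $X=X^{[i]}$.

\smallskip
\textbf{Step 1.} \emph{Attaching the last row of $S$.}
Let $X^\circ=S\cup T(\mu_i,\emptyset)$, which is $X$ with the letters of $T_i$ and their cells removed. Compute $\rho(X^\circ)$ by (S2). Every hole starts above row $i$ and moves up or left. So row $i$ is never touched, and the slides are those that compute $\rho(X^{[i-1]})$. Therefore
\begin{equation}\label{eq:attach}
\rho(X^\circ)=S_i\ast\rho(X^{[i-1]}).
\end{equation}
In particular, the right side is a tableau pair.

\smallskip
\textbf{Step 2.} \emph{The identities before switching.}
Delete the cells $(i,\mu_i),\dots,(i,1)$ from $S$ alone. This gives tableaux $S=S(\mu_i),\dots,S(1),S(0)$ and operators $\theta_j$, each of the form $R_x$ or $I_c$, such that $\theta_jS(j-1)=S(j)$ with new cell $(i,j)$. Put $\Theta=\theta_{\mu_i}\cdots\theta_1$.

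The outer shape of $S(j)$ is the inner shape of $T(j,v)$. By (M) and Lemma \ref{lem:push},
\begin{equation}\label{eq:step}
\theta_j\bigl(S(j-1)\cup T(j-1,v)\bigr)=S(j)\cup T(j,v),
\end{equation}
with new cell $(i,j+|v|)$. Let $\widetilde X=S(0)\cup T^{[i-1]}$. Again by (M) and Lemma \ref{lem:push}, $C_{T_i}\widetilde X=S(0)\cup T(0,T_i)$. Taking $v=\emptyset$ and $v=T_i$ in \eqref{eq:step}, we get
\begin{equation}\label{eq:before}
X^\circ=\Theta\widetilde X,\qquad X=\Theta\,C_{T_i}\widetilde X .
\end{equation}
The successive new cells are $(i,1),\dots,(i,\mu_i)$ in the first identity and $(i,1),\dots,(i,\lambda_i)$ in the second.

\smallskip
\textbf{Step 3.} \emph{Switching.}
By Proposition \ref{prop:comm}, \eqref{eq:attach} and \eqref{eq:before},
\begin{equation}\label{eq:after}
S_i\ast\rho(X^{[i-1]})=\Theta\rho(\widetilde X),\qquad \rho(X)=\Theta\,C_{T_i}\,\rho(\widetilde X),
\end{equation}
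with the same new cells as before. The first identity and the uniqueness in Lemma \ref{lem:del} show that $\Theta_i=\Theta$, factor by factor, and that $D_i=\rho(\widetilde X)$. This proves $(b)$, and the second identity is $(a)$.

The outer tableau of $D_i$ consists of row letters. By (M), each operator in \eqref{eq:main} acts on it by one row insertion. All the new cells lie in row $i$, so Lemma \ref{lem:routes} gives $(c)$.
\end{proof}

\begin{ex}
Take row letters $\la<\lb<\lc<\ld$, column letters $1<2<3$, and $i=3$. Let
\[
X=\tab{\cdot&\cdot&\lb&1\\ \cdot&\la&\lc&2\\ \la&\ld&1&3}\ ,
\qquad\text{so that}\qquad
S_3\ast\rho(X^{[2]})=\tab{\cdot&\cdot&1&\lb\\ \cdot&2&\la&\lc\\ \la&\ld&&}\ .
\]
Deleting $(3,2)$ ejects $\lb$ from the first row. Deleting $(3,1)$ then fills the blank cell $(2,1)$. So $\Theta_3=R_{\lb}I_{(2,1)}$, and \eqref{eq:main} reads
\begin{align*}
D_3=\tab{\cdot&\cdot&1&\lc\\ 2&\la&\la&\ld}
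\ &\xrightarrow{\ C_1C_3\ }\
\tab{\cdot&\cdot&1&\lc\\ 1&2&\la&\ld\\ 3&\la&&}
\ \xrightarrow{\ I_{(2,1)}\ }\
\tab{\cdot&\cdot&1&\lc\\ \cdot&1&2&\ld\\ 3&\la&\la&}\\[4pt]
&\xrightarrow{\ R_{\lb}\ }\
\tab{\cdot&\cdot&1&\lb\\ \cdot&1&2&\lc\\ 3&\la&\la&\ld}=\rho(X).
\end{align*}
\end{ex}

\begin{cor}\label{cor:prod}
Let $X=S\cup T$ have $n$ rows. Delete all the cells of $\mu$ from $S$, taking the rows from bottom to top and each row from right to left. Let $\Lambda_i$ be the product of the operators undone in row $i$. Then
\begin{equation}\label{eq:prod}
\rho(X)=\Lambda_nC_{T_n}\cdots\Lambda_2C_{T_2}\,\Lambda_1C_{T_1}(\emptyset).
\end{equation}
Conversely, deleting all the cells of $\rho(X)$ in this order returns the factors of \eqref{eq:prod}. The factors $C_y$ found in row $i$ spell $T_i$, and the remaining factors give $S=\Lambda_n\cdots\Lambda_1(\emptyset)$.
\end{cor}

\begin{proof}
Use the second identity of \eqref{eq:after} with $i=n$, and induction on $n$ for the pair $\widetilde X$. This gives \eqref{eq:prod} and shows that the new cells appear row by row, from left to right. The converse follows from Lemma \ref{lem:del}.
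\end{proof}

Since $\rho$ is an involution, the converse part computes the switch of an arbitrary pair without any slides.

\section{Proof of Theorem \ref{th:range}: the range of the appending formula}\label{sec:range}

Assume that $X=X^{[i]}$. Let $S^*$ be obtained from $S$ by replacing each letter $x$ in row $i$ by a new row letter $x^*$. The starred letters are ordered like the original ones, and they are larger than all the unstarred row letters.

\begin{lem}\label{lem:star}
The right side of \eqref{eq:append} is $\rho(S^*\cup T)$ with the stars erased.
\end{lem}

\begin{proof}
Compute $\rho(S^*\cup T)$ by (S3). The slides into the starred cells come first. They move $T_i$ to the left and put the starred letters at the end of row $i$. It remains to switch the pair $X^\flat$ whose first $i-1$ rows are those of $X$, and whose $i$th row consists of $\kappa_i$ blank cells followed by $T_i$.

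Apply Theorem \ref{th:main} to $X^\flat$. The attached row has only blank cells, so $\Theta_i=J_i$ and $D_i=\rho(X^{[i-1]})$. Hence $\rho(X^\flat)=J_iC_{T_i}\rho(X^{[i-1]})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:range}]
$(a)$ We may discard the rows below row $i$. The implication (i)$\Rightarrow$(ii) is clear.

\smallskip
(iii)$\Rightarrow$(i). Perform the reverse slides of (S2) on $S$ and on $S^*$ in parallel. By Lemma \ref{lem:star}, it suffices to show that the holes follow the same paths. The starred letters never leave row $i$, and they are always its rightmost row letters.

The first disagreement, if there is one, occurs when a starred letter is compared with an unstarred one. The hole is then in row $i$, its left neighbour is some $x^*$, and its upper neighbour is a letter $x'\ge x$. Let $x$ be the $j$th letter from the right in $S_i$. The current slide started in row $i$ and has visited $j$ cells of that row. The $j$ cells above them contain $x'$ and the letters to its right. These are unstarred letters $\ge x$, and they were there before the current slide.

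The tableau before the current slide is Knuth equivalent to $S^*$. Its unstarred letters therefore form a tableau Knuth equivalent to $S^{[i-1]}$. It follows that $\ell_x(S^{[i-1]})\ge j$, contrary to (iii).

\smallskip
(ii)$\Rightarrow$(iii). Let $B\equiv S$ and $B^*\equiv S^*$ be the outer tableaux of $\rho(S\cup T)$ and $\rho(S^*\cup T)$. By Lemma \ref{lem:star} and (ii), they agree up to stars, and row $i$ of $B$ ends with $S_i$. Their outer shape is a rectangle with $i$ rows. For any tableau $W$ with such an outer shape,
\begin{equation}\label{eq:bottom}
\ell_x(W)=\text{the number of letters $\ge x$ in row $i$ of $W$.}
\end{equation}
Indeed, a weakly increasing subword meets each column at most once, and a column containing a letter $\ge x$ has such a letter in its bottom cell.

Suppose that $x$ is the $j$th letter from the right in $S_i$, and that $\ell:=\ell_x(S^{[i-1]})\ge j$. Let $m\ge j$ be the number of letters $\ge x$ in $S_i$. The letters of $S_i$ in positions $j,\dots,m$ from the right all equal $x$. Hence
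\begin{equation}\label{eq:long}
\ell_x(S)\ge(m-j+1)+\ell>\max(m,\ell).
\end{equation}
By \eqref{eq:bottom}, row $i$ of $B$ has more than $m$ letters $\ge x$. One of them precedes the suffix $S_i$, so every letter of $S_i$ is $\ge x$ and $m=|S_i|$. Consequently $B$ and $B^*$ have equally many letters $\ge x$ in row $i$, and \eqref{eq:bottom} gives $\ell_x(S)=\ell_x(S^*)$.

But in $w(S^*)$ the $m$ starred letters come first and exceed all the others. So $\ell_x(S^*)=\max(m,\ell)$, which contradicts \eqref{eq:long}.

\smallskip
$(b)$ We show that the stated condition is equivalent to (iii) holding for all $i$. Let $x$ be the $j$th letter from the right in $S_i$. If (iii) holds, every earlier row has fewer than $j$ letters $\ge x$. Its $j$th letter from the right, when there is one, is therefore less than $x$. So the right justified columns strictly increase.

Conversely, suppose that they strictly increase. Then the letters $\ge x$ of $S^{[i-1]}$ lie in the last $j-1$ right justified columns. A weakly increasing subword of the reading word meets each of these columns at most once, so $\ell_x(S^{[i-1]})<j$.
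\end{proof}

\begin{cor}\label{cor:az}
The appending formula holds for $Y_\mu\cup T$ for every semistandard tableau $T$. When $T$ is ballot, it is the recursion \eqref{eq:az} of \cite{Az}, and its bumping routes are pairwise disjoint and end in row $i$.
\end{cor}

\begin{proof}
The tableau $Y_\mu$ satisfies the condition of Theorem \ref{th:range}$(b)$. Here $J_i$ is the identity and $\chi_{S_i}=\bar\chi_i^{\,\mu_i}$.

If $T$ is ballot, the inner tableau of $\rho(X^{[i-1]})$ is a Yamanouchi tableau. Let $\nu$ be a partition with an addable cell $c$ in row $k$. Column insertion of $k$ into $Y_\nu$ pushes the letters $k$ along row $k$ and gives $Y_{\nu+c}$. By (M), $C_k$ then acts as $\bar\phi_k$. The ballot condition ensures that this applies to each letter of $T_i$ in turn, from right to left. So $C_{T_i}=\bar\phi_{T_i}$. The assertion on routes is Theorem \ref{th:main}$(c)$ for the pair $X^\flat$ in the proof of Lemma \ref{lem:star}.
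\end{proof}

\section{Recursion of switching on shifted tableau pairs}\label{sec:shifted}

A shifted diagram is a finite order ideal of $\{(r,j):1\le r\le j\}$, ordered componentwise. The cells $(j,j)$ are \emph{diagonal}. In this section all entries are distinct. Elementary switches are defined as before. They compose to the shifted switching involution $\rho$, which is computed by shifted jeu de taquin as in (S2) and (S3); see \cite{H2,TY}, and \cite{CNO} for semistandard tableaux.

\subsection{Signed insertion operators}
A displaced letter \emph{travels by rows} if it is placed in the next row, and \emph{by columns} if it is placed in the next column. An insertion now carries a sign. Under the sign $+$, row letters travel by rows and column letters by columns. Under the sign $-$, these roles are exchanged. There is one exception, the \emph{diagonal rule}: a letter displaced from a diagonal cell travels by columns, and the sign is reset to the one that prescribes this.

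A \emph{signed cell} is an off-diagonal cell with a sign, or a diagonal cell without one. If a sign is specified for a diagonal cell, it is ignored.

\begin{defi}
For a letter $z$ of either kind, $E_z$ places $z$ in the first row, with the sign under which $z$ travels by rows. For a signed cell $c$ addable to the inner shape, $I_c$ acts as in Definition \ref{def:ops}, starting with the sign of $c$. In both cases the new cell receives the final sign.
\end{defi}

With letters of only one kind, these are the Sagan--Worley insertion \cite{Sa,Wo} and its internal version \cite{SS}. Property (M) and the description in Section \ref{sec:comm} remain valid, with signed new cells and signed pending cells. The moves are well defined: $\gamma+c$ always has an addable cell in the column after $c$, and it has one in the row after $c$ when $c$ is off-diagonal.

\begin{lem}\label{lem:sdel}
Lemma \ref{lem:del} holds for shifted pairs and signed corners.
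\end{lem}

\begin{proof}
Treat the letters in decreasing order, starting with $d$ pending. A letter that is not in the pending cell has not moved. Suppose that $z$ lies in the pending cell $(r,j)$, and let $\delta$ be formed by the blank cells and the smaller letters. A move by columns never ends on the diagonal. So $z$ arrived by rows if $r=j$, and otherwise the sign tells how it arrived.

If $z$ arrived by rows and $r=1$, the operator is $E_z$ and we stop. If it arrived by rows and $r>1$, it came from the last cell of row $r-1$ of $\delta$. This is an off-diagonal corner of $\delta$, because $(r,j)$ is addable to $\delta$. If it arrived by columns, it came from the last cell of column $j-1$ of $\delta$, which is likewise a corner. In either case that corner becomes pending, and its sign is determined by the way $z$ travelled.

If a signed cell $c$ is still pending after the last letter, the operator is $I_c$. Every step is forced and reverses the corresponding forward step.
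\end{proof}

\begin{prop}\label{prop:scomm}
The operators $E_z$ and $I_c$ commute with shifted switching. They have the same signed new cell on $X$ and on $\rho(X)$.
\end{prop}

\begin{proof}
As in Proposition \ref{prop:comm}, we compare the two orders of two consecutive letters of different kinds. We must now also check that the resulting pending cells have the same sign. There is nothing to prove if neither letter moves.

Suppose first that the letters fill a domino whose first cell is a pending diagonal cell $(k,k)$. In either order the smaller letter moves to $(k,k+1)$ and resets the sign. The larger one therefore travels by rows, to $(k+1,k+1)$. The outcomes are the two fillings of a vertical domino, and the pending cell is diagonal.

In all the other cases, the first move is made under the same sign in both orders. This sign is that of the pending cell $c$, or it is set by a letter that is inserted, or that leaves a diagonal cell in both orders. Name the letters so that $s$ travels by rows and $t$ by columns under this sign. We are in case I or II of Proposition \ref{prop:comm}, or in a transpose of one of them. An inserted letter can only be $s$.

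The moves listed in those cases remain valid, and the sign is unchanged, provided that $s$ is never displaced from a diagonal cell. This does not happen when $s$ moves first, by the choice of the sign. Otherwise $s$ is displaced by $t$. In case I it is displaced from the right cell of a horizontal domino. In the transpose of case II it is displaced from a cell in the column after $c$ and in a higher row. Neither cell is diagonal, and $t$ displaces $s$ in no other case.
\end{proof}

\subsection{The recursion by columns}
Write $X^{\langle j\rangle}$ for the restriction of $X$ to its first $j$ columns.

\begin{thm}\label{th:shifted}
Let $X=S\cup T$ be any pair of shifted skew tableaux with distinct entries, where $S$ consists of row letters. Let $j\ge1$, and let $y_1<\dots<y_k$ be the entries in column $j$ of $T$.

$(a)$ Attach column $j$ of $S$, with its blank cells, to the right of $\rho(X^{\langle j-1\rangle})$. The result is a tableau pair. Delete the attached cells from bottom to top, each with sign $-$. If $D_j$ is the remaining pair and $\Theta_j$ is the product of the operators undone, then $\Theta_j$ depends only on $S^{\langle j\rangle}$, and
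\[
\rho(X^{\langle j\rangle})=\Theta_j\,E_{y_1}\cdots E_{y_k}\,D_j .
\]

$(b)$ Suppose that $S$ has normal shape and that its entries in column $j$ exceed those in the earlier columns. Then $\rho(X^{\langle j\rangle})$ is obtained from $E_{y_1}\cdots E_{y_k}\,\rho(X^{\langle j-1\rangle})$ by appending column $j$ of $S$ at the foot of column $j$.
\end{thm}

\begin{proof}
Assume that $X=X^{\langle j\rangle}$, and let $m$ be the height of column $j$ in the outer shape of $S$. For $0\le h\le m$ and a suffix $v$ of $y_1\cdots y_k$, let $T(h,v)$ consist of $T^{\langle j-1\rangle}$ and a $j$th column made of $h$ blank cells followed by $v$.

If $y$ is the entry of $T$ in $(r,j)$ and $r'\le r$, the cells of row $r'$ before column $j$ belong to the outer shape, and they are blank or contain letters less than $y$. As in Lemma \ref{lem:push}, each $T(h,v)$ is therefore a tableau, and
\[
E_y\,T(0,v)=T(0,yv),\qquad I_{(h,j)^-}\,T(h-1,v)=T(h,v),
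\]
whenever the right sides are defined and $h\ge1$. These insertions have sign $-$ and push the letters down column $j$. No letter passes its position in $T$, so none is displaced from $(j,j)$, and the sign never changes.

$(a)$ Delete $(m,j)^-,\dots,(1,j)^-$ from $S$ alone. Let $\widetilde S$ be the remaining tableau and $\Theta$ the product of the operators undone. Put $\widetilde X=\widetilde S\cup T^{\langle j-1\rangle}$ and $X^\circ=S\cup T(m,\emptyset)$. By (M) and the identities above,
\[
X^\circ=\Theta\widetilde X,\qquad X=\Theta\,E_{y_1}\cdots E_{y_k}\widetilde X ,
\]
and the new cells in the first identity are $(1,j)^-,\dots,(m,j)^-$.

The reverse slides that compute $\rho(X^\circ)$ start to the left of column $j$ and never enter it. Hence $\rho(X^\circ)$ is $\rho(X^{\langle j-1\rangle})$ with column $j$ of $S$ attached. Proposition \ref{prop:scomm} and Lemma \ref{lem:sdel}, applied to the first identity, give $\Theta_j=\Theta$ and $D_j=\rho(\widetilde X)$. Applying $\rho$ to the second identity proves $(a)$.

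$(b)$ Compute $\rho(X)$ by (S3). The slides into column $j$ of $S$ come first. They move $y_1,\dots,y_k$ to the top of that column and the letters of $S$ to its foot. It remains to switch $S^{\langle j-1\rangle}\cup T(0,y_1\cdots y_k)$. For this pair there is nothing to attach or delete in $(a)$, so its switch is $E_{y_1}\cdots E_{y_k}\,\rho(X^{\langle j-1\rangle})$.
\end{proof}

In particular, if $S$ has normal shape and is numbered column by column, then $(b)$ applies for every $j$. The shifted switch of $S\cup T$ is then computed by insertion and appending alone, as in \eqref{eq:az}.

\end{document}
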